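\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[A single transducer]{Determination of a nonlinear elastic medium from a single transducer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse boundary value problem for the nonlinear elastic wave equation and show that a single matrix element of the displacement-to-traction map is enough. The boundary is displaced by $h(t)g(x)$, where $g$ is one fixed generic profile supported in an arbitrarily small patch, and only the scalar force conjugate to $g$ is recorded. If the material is known in a thin layer along the boundary, the relation between these two scalar signals determines the density, the Lam\'e parameters and the three third order moduli, with no condition on the wavespeeds. For a body that is arbitrarily anisotropic below the layer, it determines the whole Taylor series of the displacement-to-traction map.
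\end{abstract}
\keywords{elastic waves, inverse boundary value problem, quasilinear equation, single channel data, boundary layers}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected domain with smooth boundary and exterior unit normal $\nu$. By a \emph{body} we mean a smooth density $\rho>0$ on $\overline\Omega$ and a smooth stored energy $W(x,F)$, defined for $3\times3$ matrices $F$ near $0$, with Taylor series
\[
W(x,F)\sim\sum_{r\geq2}\frac1{r!}W_r(x)(F,\dots,F).
\]
Each $W_r$ is a symmetric $r$-linear form. We write $W_2(F,F)=\mathbf CF:F$, and assume that this form depends only on the symmetric part of $F$ and is positive definite on symmetric matrices. The body is \emph{isotropic} on a set if, at the points of that set,
\begin{equation}\label{energy}
W=\frac\lambda2(\tr\varepsilon)^2+\mu\tr\varepsilon^2+\frac{\sA}3\tr\varepsilon^3+\sB\tr\varepsilon\,\tr\varepsilon^2+\frac{\sC}3(\tr\varepsilon)^3+\mathcal O(|F|^4),
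\end{equation}
where $\varepsilon=\frac12(F+F^T+F^TF)$. Then $\mu>0$ and $3\lambda+2\mu>0$, and the wavespeeds are $c_P=\sqrt{(\lambda+2\mu)/\rho}$ and $c_S=\sqrt{\mu/\rho}$. The model of \cite{dHUW,UZ21,UZ23} is obtained by keeping the terms of degree at most three in $F$.

With the stress $S=\partial_FW$, the displacement solves
\begin{equation}\label{ibvp}
\begin{aligned}
&\rho\,\partial_t^2u-\dv S(x,\nabla u)=0&&\text{in }(0,T)\times\Omega,\\
&u=f&&\text{on }(0,T)\times\partial\Omega,\\
&u=\partial_tu=0&&\text{at }t=0.
\end{aligned}
\end{equation}
For each $T$ this problem is well posed for small smooth $f$ vanishing near $t=0$; see \cite{DH,dHUW}. The displacement-to-traction map is $\Lambda f=S(x,\nabla u)\nu|_{\partial\Omega}$. We only use its derivatives at zero,
\[
\Lambda_n(f_1,\dots,f_n)=\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}\Lambda(\epsilon_1f_1+\dots+\epsilon_nf_n)\big|_{\epsilon=0},
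\]
which are computed by solving linear equations.

Knowing $\Lambda$ means being able to impose every spatial pattern of displacement and to record the traction at every boundary point. A transducer does much less. It has a fixed spatial profile $g\in C^\infty(\partial\Omega;\R^3)$, it is driven by one scalar signal $h(t)$, and it returns one scalar signal,
\[
(R_gh)(t)=\int_{\partial\Omega}\Lambda(hg)(t,x)\cdot g(x)\dd S(x).
\]
We ask whether $R_g$, given for all $T$ and all small $h\in C_c^\infty(0,T)$, determines the body. These data contain no spatial variable.

Fix a nonempty open set $\Gamma\subset\partial\Omega$ and a connected, relatively open set $O\subset\overline\Omega$ containing $\overline\Gamma$. Fix also a reference body that is isotropic on $O$ and satisfies
\begin{equation}\label{gamma}
\gamma:=\lambda+2\mu+\sB+\tfrac12\sA\neq0\quad\text{at some point of }\Gamma.
\end{equation}
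The number $\gamma$ measures the coupling of \textit{P}- and \textit{S}-waves traveling along the same line. We call a body \emph{admissible} if its density and stored energy agree on $O$ with those of the reference body. Let $\mathcal D$ be the Fr\'echet space of all $g\in C^\infty(\partial\Omega;\R^3)$ supported in $\overline\Gamma$. Quantities belonging to a second body carry a tilde.

Our main result is the following.

\begin{theorem}\label{main}
Assume $\partial\Omega\subset O$. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal D$, depending only on $\Gamma$ and on the material in $O$, with the following property. Let $g\in\mathcal G$. If two admissible bodies are isotropic on $\overline\Omega$ and $R_g=\widetilde R_g$, then
\[
(\lambda,\mu,\rho,\sA,\sB,\sC)=(\widetilde\lambda,\widetilde\mu,\widetilde\rho,\widetilde\sA,\widetilde\sB,\widetilde\sC)\quad\text{in }\overline\Omega.
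\]
The derivatives of $R_g$ at zero of order at most three suffice for $\lambda,\mu,\rho$, and those of order at most five suffice for all six parameters.
\end{theorem}

The patch $\Gamma$ can be arbitrarily small. If $\partial\Omega$ is connected, $O$ can be an arbitrarily thin collar. Conjugate points and trapped rays are allowed. The theorem rests on the next result, in which nothing is assumed about the symmetry of the material outside $O$, and $O$ need only be a neighborhood of $\overline\Gamma$.

\begin{theorem}\label{reduction}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal D$, depending only on $\Gamma$ and on the material in $O$, with the following property. Let $g\in\mathcal G$ and $n\geq1$. Suppose that, for two admissible bodies, $R_g$ and $\widetilde R_g$ have the same derivatives at zero up to order $2n+1$. Then
\[
\Lambda_k(f_1,\dots,f_k)=\widetilde\Lambda_k(f_1,\dots,f_k)\quad\text{on }(0,\infty)\times(O\cap\partial\Omega)
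\]
for all $k\leq n$ and all $f_j\in C_c^\infty((0,\infty)\times(O\cap\partial\Omega);\R^3)$.
\end{theorem}

In particular, if $\partial\Omega\subset O$, one scalar channel carries exactly the same information as the Taylor series of $\Lambda$. Every uniqueness theorem based on that series then holds for the single channel data.

Some condition on $g$ is necessary. If $\Omega$, $O$, the material in $O$ and $g$ are invariant under a reflection, then a body and its mirror image have the same $R_g$. Our results have three further limitations. The material in $O$ must be known, the measurement time is not bounded, and we prove no stability estimate. We also do not decide whether the first derivative of $R_g$ alone could suffice. It provides one number per frequency, and our argument uses the nonlinearity in an essential way.

The inverse problem for \eqref{ibvp} was introduced by de Hoop, Uhlmann and Wang \cite{dHUW}, following the use of nonlinear wave interactions by Kurylev, Lassas and Uhlmann \cite{KLU}. Uhlmann and Zhai recovered $\sA,\sB,\sC$ for known $\lambda,\mu,\rho$ in \cite{UZ21}, and all six parameters under simplicity or foliation conditions in \cite{UZ23}. In \cite{UZ26} they recovered $\lambda,\mu,\rho,\sA,\sB$ for non-trapping wavespeeds. For the linear isotropic equation, uniqueness without geometric conditions was recently obtained in the static case \cite{OAI,DD}, and at a fixed frequency by Diao, Dong, Durdiev and Zhou \cite{DDDZ}. We use the last result in Section \ref{linear}. All these works require the full boundary map. The passage from a patch to the whole boundary through a known layer follows Ammari and Uhlmann \cite{AU}.

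For scalar wave equations, earlier work reduces either the sources or the receivers. Tzou \cite{Tz} and Nursultanov, Oksanen and Tzou \cite{NOT} observe nonlinear waves at a single point, but place sources throughout an open set. Helin, Lassas and Oksanen \cite{HLO} and Feizmohammadi and Kian \cite{FK} use one specially designed source, but observe on an open set or on the boundary. To our knowledge, Theorem \ref{main} is the first uniqueness result for unrestricted smooth coefficients of a wave equation in several dimensions in which both the input and the output are scalar functions of time.

The proof uses boundary layers in place of Gaussian beams. We superimpose on a wave a probe $e^{\sigma t}g$ with $\sigma$ large. The probe stays near $\Gamma$, where the wave changes the effective stiffness. Every coefficient in the expansion of the response in powers of $1/\sigma$ is therefore a new measurement of the wave on $\Gamma$, and for generic $g$ these measurements determine the wave in $O$. Reciprocity turns the new receivers into new sources, and the process can be repeated. Generating new forces from a few given ones by nonlinear mixing is an old idea. It underlies the parametric array \cite{We} and the control method of Agrachev and Sarychev \cite{AS}.

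The paper is arranged as follows. Section \ref{layers} constructs the boundary layers and expands their interaction with a given field. Section \ref{profiles} constructs the set $\mathcal G$. Section \ref{proof} proves Theorem \ref{reduction} and then Theorem \ref{main}.

\section{Boundary layers}\label{layers}

\subsection{The stationary problem}
Put $Lu=\dv(\mathbf C\nabla u)$, and let $E(s)f$ solve
\[
(s^2\rho-L)u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega.
\]
By Korn's inequality, the Dirichlet eigenvalues of $-\rho^{-1}L$ are positive. Hence $E(s)$ is even and holomorphic in $s$ outside two half-lines $\{\pm\ii\omega:\omega\geq\omega_1\}$, with $\omega_1>0$. In particular, it is real analytic for $s\in\R$.

Let $d(x)=\operatorname{dist}(x,\overline\Gamma)$, $g\in\mathcal D$ and $\sigma\geq1$. If $(\sigma^2\rho-L)w=G_0+\dv G_1$ and $w|_{\partial\Omega}=g$, then for all sufficiently small $c\geq0$, independently of $\sigma$,
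\begin{equation}\label{agmon}
\|e^{c\sigma d}w\|_{H^1}\leq C\sigma\big(\|g\|_{C^1}+\|e^{c\sigma d}G_0\|_{L^2}+\|e^{c\sigma d}G_1\|_{L^2}\big).
\end{equation}
To see this, subtract an extension of $g$ supported in $\{d\leq C/\sigma\}$, test the equation against $e^{2c\sigma d}$ times the difference, and use Korn's inequality. The terms containing derivatives of the weight are absorbed when $c$ is small. In particular, $E(\sigma)g$ is exponentially small away from $\overline\Gamma$.

\subsection{The half-space model}
Fix $x'\in\Gamma$, a real tangential covector $\xi$ and $\alpha\in\R^3$. Freeze the coefficients at $x'$. For real $\sigma$ with $(\sigma,\xi)\neq0$, let $U(y)$, $y>0$, be the unique decaying function with $U(0)=\alpha$ for which $e^{\ii\xi\cdot x}U(-\nu\cdot x)$ solves the frozen equation $(\sigma^2\rho-L)u=0$. Set $DU=\ii U\otimes\xi-U'\otimes\nu$. For $q\in\R^3$, define
\begin{equation}\label{phi}
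\phi(\sigma,\xi)=\int_0^\infty W_3(x')\big(q\otimes\nu,DU,\overline{DU}\big)\dd y.
\end{equation}
This is a real number, linear in $q$ and even in $\xi$.

By strong ellipticity, the ordinary differential equation for $U$ has no purely oscillatory solutions, and its decaying solutions are determined by their values at $y=0$. Thus $\phi$ is real analytic for $(\sigma,\xi)\neq0$. It is even in $\sigma$, and positively homogeneous of degree one in $(\sigma,\xi)$. Expanding $\phi(\sigma,\xi)=\sigma\phi(1,\xi/\sigma)$, we get for large positive $\sigma$ the convergent series
\begin{equation}\label{series}
\phi(\sigma,\xi)=\sum_{M\geq0}\sigma^{1-M}\phi_M,\qquad\phi_M=\phi_M(x',q,\alpha,\xi).
\end{equation}

The first coefficient corresponds to normal incidence and is independent of $\xi$. Write $a=a_\nu\nu+a'$ with $a'\perp\nu$. Formula \eqref{energy} gives
\[
W_3(a\otimes\nu,a\otimes\nu,a\otimes\nu)=\beta a_\nu^3+3\gamma a_\nu|a'|^2,
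\]
with $\gamma$ as in \eqref{gamma} and a scalar $\beta$ whose value is not needed. For $\sigma=1$ and $\xi=0$ we have $U=\alpha_\nu\nu e^{-y/c_P}+\alpha'e^{-y/c_S}$. Therefore
\begin{equation}\label{phi0}
\phi_0(x',q,\alpha)=q_\nu\Big(\frac{\beta\alpha_\nu^2}{2c_P}+\frac{\gamma|\alpha'|^2}{2c_S}\Big)+\frac{2\gamma}{c_P+c_S}\,\alpha_\nu\,q'\cdot\alpha'.
\end{equation}

\begin{lemma}\label{infinite}
\textup{(i)} If $\gamma(x')\neq0$ and $\phi_0(x',q,\alpha)=0$ for all $\alpha$, then $q=0$.

\textup{(ii)} If $\phi_0(x',q,\alpha)\neq0$ and $\xi\neq0$, then $\phi_M(x',q,\alpha,\xi)\neq0$ for infinitely many $M$.
\end{lemma}

\begin{proof}
For (i), take first $\alpha_\nu=0$ in \eqref{phi0} to get $q_\nu=0$. The last term then gives $q'=0$.

For (ii), suppose that \eqref{series} is a finite sum. Since $\xi\neq0$, the function $\sigma\mapsto\phi(\sigma,\xi)$ is real analytic on all of $\R$. Multiplying by a power of $\sigma$ and continuing analytically, we see that it equals this finite sum for all $\sigma\neq0$. Hence $\phi/\sigma\to\phi_0$ both as $\sigma\to+\infty$ and as $\sigma\to-\infty$. As $\phi$ is even, $\phi_0=-\phi_0$, a contradiction.
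\end{proof}

\subsection{Interaction with a given field}
Fix $\chi\in C_c^\infty(O)$ equal to one near $\overline\Gamma$. For $z\in\R$, $v\in C^\infty(O;\R^3)$ and $g\in\mathcal D$, consider
\begin{equation}\label{Phi}
\Phi(\sigma)=\int_\Omega\chi\,W_3\big(\nabla v,\nabla E(\sigma)g,\nabla E(\sigma+z)g\big)\dd x,
\end{equation}
where $E$ belongs to any admissible body.

\begin{lemma}\label{expansion}
As $\sigma\to+\infty$, there is an asymptotic expansion
\[
\Phi(\sigma)\sim\sum_{M\geq0}\sigma^{1-M}\Phi_M(z,v,g).
\]
The coefficients depend on the body only through the material in $O$. They are continuous on $\R\times C^\infty(O)\times\mathcal D$ and linear in $v$.

Let $x'$ be local coordinates in $\Gamma$, let $\psi$ be a real smooth function compactly supported in the chart, and put
\[
g_N=g_0+N^{-r}\psi(x')\,\alpha\cos(N\xi\cdot x'),\qquad g_0\in\mathcal D,\quad\xi\in\R^2\setminus0.
\]
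If $v=0$ on $\Gamma$ and $M>2r$, then as $N\to\infty$,
\begin{equation}\label{dominant}
N^{2r-M}\Phi_M(z,v,g_N)=\frac12\int_\Gamma\psi^2\,\phi_M\big(x',\partial_\nu v(x'),\alpha,\xi\big)\dd S+\mathcal O(N^{-1}).
\end{equation}
The error is uniform for $(z,v)$ in bounded subsets of $\R\times C^\infty(O)$.
\end{lemma}

\begin{proof}
Use boundary normal coordinates $(x',x_3)$, keep the Cartesian components of the displacement, and put $y=\sigma x_3$. Taylor expansion of the coefficients in $x_3$ gives
\[
\sigma^{-2}\big((\sigma+z)^2\rho-L\big)\sim\sum_{j\geq0}\sigma^{-j}P_j.
\]
Here $P_0=\rho-Q\,\partial_y^2$, where $Qa=(\mathbf C(a\otimes\nu))\nu$ is positive definite. The operator $P_j$ is polynomial in $y$ and $z$, and has order at most $\min(j,2)$ in $x'$. The terms of $P_1$ and $P_2$ with exactly one and two tangential derivatives, respectively, are those of the operator with coefficients frozen at $x'$.

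We solve successively, with decay as $y\to\infty$,
\[
P_0w_m=-\sum_{j=1}^mP_jw_{m-j},\qquad w_0|_{y=0}=g,\qquad w_m|_{y=0}=0\quad(m\geq1).
\]
By induction, $w_m$ is a tangential differential operator of order at most $m$ applied to $g$. Its coefficients are smooth, polynomial in $z$, and exponentially decaying in $y$ together with their derivatives. The symbols of order $m$ satisfy the same recursion as the Taylor coefficients in $\xi$ of $U$ at $\sigma=1$, so they equal these coefficients. After a cutoff in $x_3$, the partial sums of $\sum\sigma^{-m}w_m$ solve the equation up to arbitrarily high powers of $1/\sigma$. By \eqref{agmon} with $c=0$, this series is an asymptotic expansion of $E(\sigma+z)g$ in $H^1(\Omega)$.

Insert the expansions for $E(\sigma)g$ and $E(\sigma+z)g$ into \eqref{Phi}. Expand $W_3$, $\nabla v$ and the volume element in $x_3=y/\sigma$, and integrate in $y$. Then $\Phi_M$ is the integral over $\overline\Gamma$ of an expression that is polynomial in $z$, linear in finitely many derivatives of $v$, and quadratic in $g$, with at most $M$ tangential derivatives falling on the two factors $g$ together. This proves the first assertions.

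A term with exactly $M$ tangential derivatives on these factors contains no positive power of $z$ and no Taylor correction in $x_3$. Such terms are thus computed by the half-space model, with $\nabla v$ replaced by its boundary value. If $v=0$ on $\Gamma$, this value is $\partial_\nu v\otimes\nu$.

Finally, put $g=g_N$. The terms quadratic in $g_0$ are $\mathcal O(1)$. The terms oscillating with frequency $\pm N\xi$ or $\pm2N\xi$ are $\mathcal O(N^{-\infty})$, by integration by parts. The remaining terms pair the frequencies $N\xi$ and $-N\xi$. By \eqref{phi} and \eqref{series} they contribute
\[
\tfrac12N^{M-2r}\int_\Gamma\psi^2\phi_M\dd S+\mathcal O(N^{M-2r-1}).
\]
All these bounds involve only finitely many derivatives of $v$ on $\overline\Gamma$. This gives \eqref{dominant}.
\end{proof}

\section{Generic profiles}\label{profiles}

We use unique continuation for the isotropic Lam\'e system with smooth coefficients \cite{DR,AITY}. It states that a solution of $(z^2\rho-L)v=0$ in a connected open set is zero if it vanishes on a nonempty open subset. Extending by zero, one obtains the same conclusion if its Cauchy data vanish on an open piece of a smooth boundary.

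Let $\mathcal V_z$ be the space of all $v\in C^\infty(O;\R^3)\cap L^2(O)$ with
\[
(z^2\rho-L)v=0\ \text{ in }O\cap\Omega,\qquad v=0\ \text{ on }O\cap\partial\Omega.
\]

\begin{proposition}\label{generic}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal D$ such that, for every $g\in\mathcal G$, $z\in\R$ and $v\in\mathcal V_z$,
\[
\Phi_M(z,v,g)=0\ \text{ for all }M\quad\Longrightarrow\quad v=0.
\]
\end{proposition}

\begin{proof}
Let $X$ be a countable dense subset of the nonempty open set $\Gamma_0=\{x'\in\Gamma:\gamma(x')\neq0\}$. For $x_0\in X$, $\alpha\in\mathbb Q^3$ and an integer $m\geq1$, put
\[
\mathcal K=\Big\{(z,v):\ |z|\leq m,\ v\in\mathcal V_z,\ \|v\|_{L^2(O)}\leq1,\ \big|\phi_0(x_0,\partial_\nu v(x_0),\alpha)\big|\geq\frac1m\Big\}.
\]
Local elliptic estimates, in the interior and at the Dirichlet boundary, show that $\mathcal K$ is compact in $\R\times C^\infty(O)$. Define
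\[
\mathcal G(\mathcal K)=\{g\in\mathcal D:\text{ for each }(z,v)\in\mathcal K\text{ some }\Phi_M(z,v,g)\text{ is nonzero}\}.
\]
This set is open, since $\mathcal K$ is compact and each $\Phi_M$ is continuous.

We show that it is dense. Let $g_0\in\mathcal D$ and an integer $r\geq1$ be given, and fix $\xi\neq0$ in a chart at $x_0$. The vectors $q=\partial_\nu v(x_0)$, for $(z,v)\in\mathcal K$, form a compact set on which $\phi_0(x_0,q,\alpha)\neq0$. By Lemma \ref{infinite}(ii) and compactness, there are $M_1$ and $c>0$ such that
\[
\max_{2r<M\leq M_1}\big|\phi_M(x_0,\partial_\nu v(x_0),\alpha,\xi)\big|\geq c\qquad\text{for all }(z,v)\in\mathcal K.
\]
The functions $\partial_\nu v$ are equicontinuous on $\overline\Gamma$. We can therefore choose $\psi$, with $\int\psi^2\dd S=1$ and with support so close to $x_0$, that
\[
\max_{2r<M\leq M_1}\Big|\int_\Gamma\psi^2\phi_M(x',\partial_\nu v,\alpha,\xi)\dd S\Big|\geq\frac c2\qquad\text{for all }(z,v)\in\mathcal K.
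\]
By \eqref{dominant}, $g_N\in\mathcal G(\mathcal K)$ for all large $N$. Moreover $\|g_N-g_0\|_{C^{r-1}}=\mathcal O(N^{-1})$. Since $r$ was arbitrary, $\mathcal G(\mathcal K)$ is dense.

Let $\mathcal G$ be the intersection of these countably many open dense sets. It is dense by Baire's theorem. Suppose that $g\in\mathcal G$, $v\in\mathcal V_z$, and all $\Phi_M(z,v,g)$ vanish. After scaling, $\|v\|_{L^2(O)}\leq1$. Then $(z,v)$ belongs to none of the sets $\mathcal K$. Hence $\phi_0(x_0,\partial_\nu v(x_0),\alpha)=0$ for all $x_0\in X$ and $\alpha\in\mathbb Q^3$. By Lemma \ref{infinite}(i) and continuity, $\partial_\nu v=0$ on $\Gamma_0$. The Cauchy data of $v$ vanish there, so $v=0$ in $O$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Higher order linearization of the displacement-to-traction map}
Take boundary fields $f_1,\dots,f_k\in C^\infty(\partial\Omega;\R^3)$ and numbers $s_1,\dots,s_k$. Put $I=\{1,\dots,k\}$ and $s_J=\sum_{j\in J}s_j$ for $J\subset I$. For the boundary value $\sum_j\epsilon_je^{s_jt}f_j$, the coefficient of $\prod_{j\in J}\epsilon_j$ in the formal solution of the wave equation is $e^{s_Jt}u_J$. Here $u_{\{j\}}=E(s_j)f_j$, and for $|J|\geq2$,
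\begin{equation}\label{recursion}
\begin{gathered}
(s_J^2\rho-L)u_J=\dv\Sigma_J,\qquad u_J|_{\partial\Omega}=0,\\
\Sigma_J=\sum_{r\geq2}\ \sum_{\{J_1,\dots,J_r\}}W_{r+1}(\nabla u_{J_1},\dots,\nabla u_{J_r},\,\cdot\,).
\end{gathered}
\end{equation}
The inner sum runs over the partitions of $J$ into $r$ nonempty sets. We set $\Sigma_{\{j\}}=0$. The $u_J$ are well defined and smooth on $\overline\Omega$ if all $s_j$ are real, or all have positive real part, or all are small.

For a further boundary field $f_0$, put $s_0=-s_I$ and define the \emph{transfer function}
\[
A(f_0,s_0;\dots;f_k,s_k)=\int_{\partial\Omega}\big((\mathbf C\nabla u_I+\Sigma_I)\nu\big)\cdot f_0\dd S.
\]
We call the pairs $(f_j,s_j)$ its \emph{slots}. Slot $0$ is the output.

\begin{lemma}\label{transfer}
\textup{(i)} The function $A$ is real analytic on the real hyperplane $\sum_{j=0}^ks_j=0$, and it is invariant under all permutations of its $k+1$ slots.

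\textup{(ii)} For two bodies and fixed $f_0,\dots,f_k$, one has $A=\widetilde A$ on this hyperplane if and only if
\[
\int_{\partial\Omega}(\Lambda_k-\widetilde\Lambda_k)(h_1f_1,\dots,h_kf_k)\cdot f_0\dd S=0
\]
for all $h_j\in C_c^\infty(0,\infty)$ and all times.
\end{lemma}

\begin{proof}
Analyticity follows from \eqref{recursion}. Put $u_0=E(s_0)f_0=E(s_I)f_0$. For $k=1$, Green's formula gives
\[
A=\int_\Omega(\mathbf C\nabla u_{\{1\}}:\nabla u_0+s_1^2\rho\,u_{\{1\}}\cdot u_0)\dd x,
\]
which is symmetric. For $k\geq2$, the corresponding integral with $u_I$ vanishes, because $u_0$ is a solution and $u_I|_{\partial\Omega}=0$. Hence
\begin{equation}\label{Aformula}
A=\int_\Omega\Sigma_I:\nabla u_0\dd x.
\end{equation}
Let $K(s)\Sigma=\nabla w$, where $(s^2\rho-L)w=\dv\Sigma$ and $w|_{\partial\Omega}=0$. The operator $K(s)$ is even in $s$, and is symmetric for the pairing $\int\Sigma:\Sigma'\dd x$.

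Substitute \eqref{recursion} repeatedly into \eqref{Aformula}. This writes $A$ as a sum with one term for each tree whose leaves are labeled $0,\dots,k$ and whose other vertices have degree at least three. Leaf $j$ carries $\nabla E(s_j)f_j$, and a vertex of degree $r$ carries $W_r$. An inner edge that separates a set $J$ of leaves from the others carries $K(s_J)$. Replacing $J$ by its complement only changes the sign of $s_J$. So no leaf is distinguished, which proves (i).

For (ii), time translation invariance allows all $h_j\in C_c^\infty(\R)$. Write $h_j(t)=(2\pi\ii)^{-1}\int_{\operatorname{Re}s=1}e^{st}\widehat h_j(s)\dd s$. The Sobolev norms of the $u_J$ grow at most polynomially in the region $\operatorname{Re}s_j\geq1$. Superposition therefore gives the causal solutions of the linearized equations, and
\[
\int_{\partial\Omega}\Lambda_k(h_1f_1,\dots,h_kf_k)\cdot f_0\dd S=\frac1{(2\pi\ii)^k}\int_{\operatorname{Re}s_j=1}e^{s_It}A\prod_{j=1}^k\widehat h_j(s_j)\dd s.
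\]
As the $h_j$ are arbitrary, equality of the left sides is equivalent to $A=\widetilde A$ on $\{\operatorname{Re}s_j=1,\ j\in I\}$. By analyticity this is equivalent to equality for positive $s_1,\dots,s_k$, and then for all real ones.
\end{proof}

\subsection{From one channel to the displacement-to-traction map}
We prove Theorem \ref{reduction} with the set $\mathcal G$ of Proposition \ref{generic}. Call a boundary field \emph{free} if it is an arbitrary element of $C_c^\infty(O\cap\partial\Omega;\R^3)$. For $k=a+b\geq1$, consider the statement
\begin{quote}
$\mathbf F(a,b)$: if $a$ of the fields $f_1,\dots,f_k$ are free and the other $b$ are equal to $g$, then $u_I=\widetilde u_I$ on $O$ for all real $s_1,\dots,s_k$.
\end{quote}
We prove $\mathbf F(a,b)$ for $2a+b\leq2n$, by induction on $a$ and, for fixed $a$, on $b$. Fix such fields and frequencies. The induction hypothesis gives
\begin{equation}\label{lower}
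u_J=\widetilde u_J\quad\text{on }O\qquad\text{for all nonempty }J\subsetneq I.
\end{equation}
Thus $\Sigma_I=\widetilde\Sigma_I$ on $O$. With $z=s_I$, the difference $v=(u_I-\widetilde u_I)|_O$ belongs to $\mathcal V_z$.

\medskip
\noindent\emph{Step 1: adding a probe.} We add an input slot $(g,\sigma)$, labeled $*$, and use the output slot $(g,-\sigma-z)$. Denote the resulting transfer function by $A(\sigma)$. We claim that
\begin{equation}\label{probe}
A(\sigma)=\widetilde A(\sigma)\qquad\text{for all }\sigma\in\R.
\end{equation}
If $a=0$, all $b+2\leq2n+2$ slots carry $g$. Then \eqref{probe} follows from the hypothesis on $R_g$ and Lemma \ref{transfer}(ii).

If $a\geq1$, we already know $\mathbf F(a-1,b+2)$ and the statements for its subcollections of inputs. Hence the two tractions produced by $a-1$ free inputs and $b+2$ inputs $g$ agree on $O\cap\partial\Omega$. So the transfer functions with these inputs and a free output agree, for all real frequencies. By Lemma \ref{transfer}(i), we may exchange the free output with one of the inputs $g$. This proves \eqref{probe}.

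\medskip
\noindent\emph{Step 2: the probe is localized.} Put $w_J=u_{J\cup\{*\}}$ for $J\subsetneq I$, so that $w_\emptyset=E(\sigma)g$. By \eqref{recursion}, for $J\neq\emptyset$ the field $w_J$ solves an equation with parameter $\sigma+s_J$. Its source is the divergence of a linear combination of the $\nabla w_{J'}$, $J'\subsetneq J$. The coefficients of this combination are smooth and independent of $\sigma$. They are built from the $W_r$ and from the $\nabla u_{J''}$ with $J''\subset J$.

Induction on $|J|$ and \eqref{agmon} give $\|e^{c\sigma d}w_J\|_{H^1}\leq C\sigma^C$ for large $\sigma$ and some $c>0$. The same bound holds for $\widetilde w_J$. By \eqref{lower}, the equations for $w_J$ and $\widetilde w_J$ have the same coefficients on $O$, and $d$ is bounded below outside $O$. Subtracting the equations and using \eqref{agmon} with $c=0$, we obtain, again by induction and with a smaller $c>0$,
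\[
\|w_J-\widetilde w_J\|_{H^1}=\mathcal O(e^{-c\sigma})\qquad(J\subsetneq I).
\]
In the same way, $\|E(\sigma+z)g-\widetilde E(\sigma+z)g\|_{H^1}=\mathcal O(e^{-c\sigma})$.

\medskip
\noindent\emph{Step 3: reading off the wave.} By \eqref{Aformula},
\[
A(\sigma)=\int_\Omega\Sigma_{I\cup\{*\}}:\nabla E(\sigma+z)g\dd x.
\]
The only term of $\Sigma_{I\cup\{*\}}$ that contains $u_I$ is $W_3(\nabla u_I,\nabla w_\emptyset,\,\cdot\,)$. Every other term contains only fields $u_J$ and one field $w_J$, all with $J\subsetneq I$. By \eqref{lower} and Step 2,
\[
A(\sigma)-\widetilde A(\sigma)=\int_\Omega\chi\,W_3\big(\nabla v,\nabla E(\sigma)g,\nabla E(\sigma+z)g\big)\dd x+\mathcal O(e^{-c\sigma}).
\]
The left side is zero by \eqref{probe}. Hence $\Phi_M(z,v,g)=0$ for all $M$, and Proposition \ref{generic} gives $v=0$. This proves $\mathbf F(a,b)$.

\medskip
The statements $\mathbf F(k,0)$, $k\leq n$, show that the transfer functions with at most $n+1$ free slots agree. Lemma \ref{transfer}(ii), multilinearity and the density of sums of products $h(t)f(x)$ now give Theorem \ref{reduction}.\qed

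\subsection{Determination of $\lambda$, $\mu$ and $\rho$}\label{linear}
From now on $\partial\Omega\subset O$ and both bodies are isotropic. We use the following result.

\begin{proposition}[{\cite[Theorem 1.1]{DDDZ}}]\label{fixed}
Let two triples $(\lambda,\mu,\rho)$ be smooth on $\overline\Omega$, with $\rho>0$, $\mu>0$ and $3\lambda+2\mu>0$. Let $\omega>0$, and suppose that the Dirichlet problem for $L+\omega^2\rho$ is uniquely solvable for both. If the two Dirichlet-to-Neumann maps at frequency $\omega$ agree on all of $\partial\Omega$, then the triples are equal.
\end{proposition}

Theorem \ref{reduction} with $n=1$ shows that $A(f_0,-s;f_1,s)=\widetilde A(f_0,-s;f_1,s)$ for all $f_0,f_1$ and all real $s$. Both sides are holomorphic near $s=0$. They therefore agree at $s=\ii\omega$ for small $\omega>0$, and Proposition \ref{fixed} gives
\[
(\lambda,\mu,\rho)=(\widetilde\lambda,\widetilde\mu,\widetilde\rho).
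\]

\subsection{An integral identity}
The available results on $\sA,\sB,\sC$ impose conditions on the rays, so we give a direct argument with static solutions. The differences $\delta\sA=\sA-\widetilde\sA$, $\delta\sB$ and $\delta\sC$ are compactly supported in $\Omega$. Extend them by zero, and extend $\lambda,\mu$ smoothly to $\R^3$, keeping $\mu>0$ and $3\lambda+2\mu>0$. Let $B\supset\overline\Omega$ be a ball.

Write $e(u)$ for the symmetric part of $\nabla u$. Apply Theorem \ref{reduction} with $n=2$, and evaluate \eqref{Aformula} at $s_0=s_1=s_2=0$. The terms of $W_3$ containing $\lambda$ and $\mu$ cancel. For any three solutions $u_+,u_-,u_0$ of $Lu=0$ that are smooth on $\overline B$, with strains $e_+,e_-,e_0$, we obtain
\begin{equation}\label{identity}
\begin{split}
\int_B\Big(\delta\sA\tr(e_+e_-e_0)&+\delta\sB\big(\tr e_+\;e_-:e_0+\tr e_-\;e_+:e_0+\tr e_0\;e_+:e_-\big)\\
&+\delta\sC\tr e_+\tr e_-\tr e_0\Big)\dd x=0.
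\end{split}
\end{equation}
By multilinearity, the solutions may be complex valued.

For $u_\pm$ we use the complex geometrical optics solutions of Eskin and Ralston \cite{ER}. Put
\[
u=V+\mu^{-1}\nabla p-p\nabla\mu^{-1},\qquad V=\mu^{-1/2}w.
\]
Then $e(u)=e(V)+\mu^{-1}\nabla^2p-p\nabla^2\mu^{-1}$, and a direct calculation gives
\[
\begin{split}
Lu={}&\nabla\big[(\lambda+2\mu)\mu^{-1}\Delta p+(\lambda+\mu)\dv V+V\cdot\nabla\mu-\lambda p\Delta\mu^{-1}\big]\\
&+\big[\mu^{1/2}\Delta w-(\Delta\mu^{1/2})w-(\dv V)\nabla\mu-(\nabla^2\mu)V-2\dv(\mu p\nabla^2\mu^{-1})\big].
\end{split}
\]
We require both brackets to vanish. This is a system
\[
\Delta Y+\sum_jH_j\partial_jY+H_0Y=0,\qquad Y=(w,p),
\]
whose first order terms involve only $\dv w$ and $\nabla p$.

Let $\theta=(1,\ii,0)$ and $\mathbf n=(0,0,1)$. We need two facts about systems of this form with smooth coefficients \cite{Es,NU,ER}. First, the transport equation
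\begin{equation}\label{transport}
2\theta\cdot\nabla Y_0+\sum_j\theta_jH_jY_0=0
\end{equation}
has a smooth invertible matrix solution near $\overline B$. Second, for each smooth solution $Y_0=(w_0,p_0)$ of \eqref{transport} near $\overline B$, and for either sign, the system has smooth solutions $Y=e^{\pm\tau\theta\cdot x}(Y_0+\mathcal O(\tau^{-1}))$ as $\tau\to\infty$, with the error measured in $C^2(\overline B)$.

Thus $Y_0$ can be prescribed at any one point. It can also be multiplied by any smooth function $\psi(x_3)$. Write $Y=e^{\pm\tau\theta\cdot x}(w_\pm,p_\pm)$, and let $a\odot b$ be the symmetric part of $a\otimes b$. The corresponding strains satisfy
\begin{align}
e^{\mp\tau\theta\cdot x}e_\pm&=\tau^2\mu^{-1}p_\pm\,\theta\otimes\theta\pm\tau\,\theta\odot\big(\mu^{-1/2}w_\pm+2\mu^{-1}\nabla p_\pm\big)+\mathcal O(1),\label{strain}\\
e^{\mp\tau\theta\cdot x}\tr e_\pm&=\pm\tau d_\pm+\mathcal O(1),\qquad d_\pm=\frac{\mu^{1/2}}{\lambda+2\mu}\,\theta\cdot w_{0,\pm}.\label{trace}
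\end{align}
In \eqref{trace} we used the first bracket to eliminate $\Delta p$.

The factor $\psi$ will localize \eqref{identity} to a plane $\Pi=\{x_3=\mathrm{const}\}$. The third solution then localizes within the plane, by the following Runge argument.

\begin{lemma}\label{runge}
Let $\kappa\in C_c^\infty(\Pi\cap B)$. Suppose that one of the two functionals
\[
u\mapsto\int_\Pi\kappa\;\theta\cdot e(u)\theta,\qquad u\mapsto\int_\Pi\kappa\dv u
\]
vanishes for all solutions of $Lu=0$ that are smooth on $\overline B$. Then $\kappa=0$.
\end{lemma}

\begin{proof}
The functional is given by a distribution $Z\in H^{-2}$, supported in a closed disc $D\subset\Pi\cap B$. Solve $Lw=Z$ in $B$ with $w|_{\partial B}=0$. Then $w\in L^2(B)$, and $w$ is smooth off $D$. By Green's formula and the hypothesis, the traction of $w$ vanishes on $\partial B$. Since $B\setminus D$ is connected, unique continuation gives $w=0$ there. Hence $w=0$ almost everywhere, and $Z=0$.

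In the first case $Z=-(\theta\cdot\nabla\kappa)\,\theta\,\delta_\Pi$. So $\kappa$ is holomorphic in $x_1+\ii x_2$ and compactly supported, and therefore zero. In the second case $Z=-\nabla(\kappa\delta_\Pi)$, and again $\kappa=0$.
\end{proof}

\subsection{Determination of $\sA$}
The undifferentiated terms of \eqref{transport} contain only $\theta\cdot w_0$ and $p_0$. We may therefore take $Y_{0,+}=(\psi(x_3)\mathbf n,0)$ and $Y_{0,-}=(\mathbf n,0)$. Then $p_\pm=\mathcal O(\tau^{-1})$, and \eqref{strain} becomes
\[
e^{\mp\tau\theta\cdot x}e_\pm=\pm\tau\,\theta\odot q_\pm+\mathcal O(1),\qquad q_\pm=\mu^{-1/2}w_{0,\pm}+c_\pm\theta,
\]
with bounded scalar functions $c_\pm$. We have $\theta\cdot\theta=\theta\cdot q_\pm=0$ and $q_+\cdot q_-=\mu^{-1}\psi$. It follows that
\[
e_+e_-=-\tfrac14\tau^2\mu^{-1}\psi\;\theta\otimes\theta+\mathcal O(\tau),
\]
and that the terms of \eqref{identity} containing $\delta\sB$ and $\delta\sC$ are $\mathcal O(\tau)$. Dividing by $\tau^2$ and letting $\tau\to\infty$, we get
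\[
\int_B\psi(x_3)\,\mu^{-1}\delta\sA\;\theta\cdot e_0\theta\dd x=0.
\]
As $\psi$ is arbitrary, the integral of $\mu^{-1}\delta\sA\;\theta\cdot e_0\theta$ over each plane $\Pi$ vanishes. Lemma \ref{runge} gives $\delta\sA=0$.

\subsection{Determination of $\sB$ and $\sC$}
Now take arbitrary solutions $Y_{0,\pm}$ of \eqref{transport}, and multiply $Y_{0,+}$ by $\psi(x_3)$. Since $\theta\cdot\theta=0$, formula \eqref{strain} gives $e_+:e_-=\mathcal O(\tau^2)$. Dividing \eqref{identity} by $\tau^3$ and using \eqref{trace}, we obtain in the limit
\[
\int_B\psi(x_3)\,\mu^{-1}\delta\sB\,(d_+p_{0,-}-d_-p_{0,+})\;\theta\cdot e_0\theta\dd x=0.
\]
By Lemma \ref{runge}, $\delta\sB\,(d_+p_{0,-}-d_-p_{0,+})=0$. At any given point we can arrange $d_+=p_{0,-}=1$ and $d_-=0$. Hence $\delta\sB=0$.

Only the last term of \eqref{identity} remains. Dividing by $\tau^2$, we obtain in the limit
\[
\int_B\psi(x_3)\,\delta\sC\,d_+d_-\dv u_0\dd x=0.
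\]
Lemma \ref{runge} gives $\delta\sC\,d_+d_-=0$. At any given point we can arrange $d_+=d_-=1$, so $\delta\sC=0$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
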